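\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\CSO}{\mathsf{CSO}}
\newcommand{\GCSO}{\mathsf{GCSO}}
\newcommand{\RCTO}{\mathsf{RCTO}}
\newcommand{\RCTOone}{\mathsf{RCTO1}}

\title{Clustering with Set Outliers:\\ The Exact Trade-off and Faster Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

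\begin{abstract}
In $k$-center clustering with set outliers, up to $z$ members of a given family of $m$ sets may be deleted before the remaining points are covered by $k$ balls of minimum radius. Surianarayanan, Kumar and Sintos gave a $(2,2f,2)$-approximation: it uses $2k$ centers, $2fz$ sets and twice the optimal radius, where each of the $n$ points lies in at most $f$ sets. It solves linear programs and takes $\tO((n+m)^{2.38})$ time.

We determine the approximability of the problem for every fixed $f$. Under the Small Set Expansion Hypothesis and $\mathsf{P}\neq\mathsf{NP}$, a polynomial-time $(\mu_1,\mu_2,\mu_3)$-approximation exists if and only if $1/\mu_1+f/\mu_2\le1$ and $\mu_3\ge2$. One deterministic combinatorial algorithm attains this whole region in time near-linear in the input size. We also compute a distribution over solutions of twice the optimal radius that uses only $k$ centers and $fz$ sets in expectation. One of these solutions, with centers $C$ and deleted sets $H$, satisfies $|C|/k+|H|/(fz)\le2$, where the earlier guarantee bounds this sum by $4$.

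For rectangular outliers in $\R^d$ we obtain a $(2,2f,2+\eps)$-approximation in $\tO(n+m)$ time. For tuple outliers in an acyclic join of $g$ relations with $N$ tuples we obtain a $(2,2g,2+\eps)$-approximation in $O(kzN\log N)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Errors in data often arrive in groups. A broken sensor spoils all of its readings, and a wrong tuple in a relational table spoils every join result built from it. Since the $k$-center objective is decided by the single worst point, one bad group can ruin a clustering. To model this, Surianarayanan, Kumar and Sintos~\cite{SKS} introduced \emph{$k$-center clustering with set outliers}, in which the unit of deletion is a member of a given set family.

Their main theorem finds $2k$ centers and $2fz$ sets whose cost is at most twice the optimum for $k$ centers and $z$ sets. Here $f$ is the largest number of sets containing one point. Their lower bound says that, under the Unique Games Conjecture, an algorithm restricted to $k$ centers cannot get by with $(f-\zeta)z$ sets. These results leave a wide gap. They do not tell us whether the budgets must be doubled, and for disjoint sets they do not even exclude an algorithm that respects both budgets. The algorithm also depends on a general LP solver.

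In this paper we close the gap. The two budgets can be exchanged along an explicit curve, and a variant of farthest-first traversal reaches every point of the curve without an LP. Under the Small Set Expansion Hypothesis, no polynomial-time algorithm gets below the curve. A distribution over solutions does better, and removes both factors of two in expectation. Our combinatorial algorithm needs only one primitive, namely finding points that are far from each other. For this reason it carries over to points in $\R^d$ and to joins that are never materialized.

\subsection{Notation and Problem Definition}\label{sec:notation}

We follow the notation of~\cite{SKS}. Let $(P,\dist)$ be a metric space with $n$ points, in which a distance is evaluated in constant time. Write $B(p,r)=\{q\in P\mid\dist(p,q)\le r\}$ and $\rho(C,X)=\max_{p\in X}\min_{c\in C}\dist(p,c)$. We set $\rho(C,\emptyset)=0$, and $\rho(\emptyset,X)=\infty$ for $X\ne\emptyset$.

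Let $\HH$ be a family of $m$ nonempty sets with union $P$, and let $\|\HH\|=\sum_{h\in\HH}|h|$. The \emph{frequency} $f$ is the largest number of sets that share a point, so $\|\HH\|\le fn\le mn$. For $H\subseteq\HH$, let $P_H=P\setminus\bigcup_{h\in H}h$. We call the sets of $H$ \emph{discarded} and the points of $P_H$ \emph{alive}.

\begin{definition}[$\CSO(P,\HH,k,z)$]
A \emph{valid solution} is a pair $(C,H)$ with $H\subseteq\HH$ and $C\subseteq P_H$. Its \emph{cost} is $\rho(C,P_H)$. It is a \emph{$(K,Z)$-solution} if $|C|\le K$ and $|H|\le Z$. For positive integers $k,z$, the task is to find a $(k,z)$-solution of least cost. This cost is denoted by $\rho^*$.
\end{definition}

A \emph{$(\mu_1,\mu_2,\mu_3)$-approximation} returns a $(\mu_1k,\mu_2z)$-solution of cost at most $\mu_3\rho^*$. We call a pair of nonnegative integers $(K,Z)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
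\frac{k}{K+1}+\frac{fz}{Z+1}<1 .
\end{equation}
This implies $K\ge k$ and $Z\ge fz$. Whenever $1/\mu_1+f/\mu_2\le1$, the pair $(\lfloor\mu_1k\rfloor,\lfloor\mu_2z\rfloor)$ is admissible.

In the geometric problem $\GCSO$, the points lie in $\R^d$ for a constant $d$ and the distance is Euclidean. The sets are given implicitly, as $m$ axis-parallel hyper-rectangles.

\paragraph{Relational $k$-center clustering with outliers.}
Let $\Q=R_1\Join\dots\Join R_g$ be an acyclic join over $d$ real-valued attributes, with $g,d=O(1)$. Let $\I$ be a database with $N$ tuples. The join result $\Q(\I)$ is a point set in $\R^d$.

\begin{definition}[$\RCTO(\Q,\I,k,z)$ and $\RCTOone(\Q,\I,k,z)$]
Choose at most $z$ tuples $T\subseteq\I$ and at most $k$ centers $C\subseteq\Q(\I\setminus T)$ so as to minimize $\rho(C,\Q(\I\setminus T))$. In $\RCTOone$ we also require $T\subseteq R_1$.
\end{definition}

Geometric and relational running times are for the real RAM with the floor function, and $\eps\in(0,1)$ is a constant. The notation $\tO$ hides polylogarithmic factors.

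\subsection{Related work}

Without outliers, the farthest-first traversal of Gonzalez~\cite{Gonzalez} gives a $2$-approximation, and no smaller factor is possible unless $\mathsf{P}=\mathsf{NP}$~\cite{HN}. For single-point outliers, Charikar et al.~\cite{CKMN} gave a $3$-approximation. Chakrabarty, Goyal and Krishnaswamy~\cite{CGK} and Harris et al.~\cite{HPST} reached the factor $2$ with both budgets respected. Randomized versions of farthest-first traversal, which use extra centers or extra point outliers, appear in~\cite{DYW,BVX}. Relational $k$-center without outliers was studied by Agarwal et al.~\cite{AEHSY} and more recently by Esmailpour and Sintos~\cite{ES}. For set outliers and tuple outliers, the best bounds we know of are those of~\cite{SKS}, listed in Table~\ref{tab:results}.

Several of our tools come from earlier work. Our charging scheme is a form of the local-ratio method of Bar-Yehuda and Even~\cite{BE}. Our rounding uses the LP of~\cite{SKS} and the idea of filtering points in order of LP value from~\cite{CGK,HPST}. Trade-offs of the shape $(1/\lambda,1/(1-\lambda))$ are familiar from threshold rounding for unbalanced cuts~\cite{HKPS}. Indeed, changing the threshold in~\cite{SKS} already reaches our curve in polynomial time. The new results are the LP-free algorithm, the guarantee in expectation, and the proof that the curve is optimal.

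That proof builds on the hardness of balanced biclique, due to Manurangsi~\cite{Man}, and of hypergraph vertex cover, due to Khot and Regev~\cite{KR}. The latter assumes the Unique Games Conjecture. Karthik and Minzer~\cite{KM} removed this assumption for $f\ge4$, and a recent preprint~\cite{OAI} announces a proof of the conjecture. We use neither result, since the hypothesis needed for~\cite{Man} implies the conjecture.

\subsection{Our contributions}

Our main result is the following. SSEH denotes the Small Set Expansion Hypothesis.

\begin{theorem}\label{thm:main}
Fix an integer $f\ge1$ and constants $\mu_1,\mu_2,\mu_3\ge1$, and consider $\CSO$ with frequency at most $f$. If
\[
\frac1{\mu_1}+\frac f{\mu_2}\le1\qquad\text{and}\qquad\mu_3\ge2,
\]
there is a deterministic $(\mu_1,\mu_2,\mu_3)$-approximation that runs in $O((n\min\{n,kz\}+\|\HH\|)\log(n+m))$ time. In every other case, assuming SSEH and $\mathsf{P}\ne\mathsf{NP}$, no polynomial-time $(\mu_1,\mu_2,\mu_3)$-approximation exists.
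\end{theorem}

The theorem combines Theorem~\ref{thm:hard}, Lemma~\ref{lem:radius} and Theorem~\ref{thm:comb}. All of our algorithmic results are unconditional and allow $f$ to be unbounded.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Problem}&\textbf{Approximation}&\textbf{Running time}&\textbf{Where}\\\hline\hline
$\CSO$ (lower bound)&$(1,f-\zeta,\gamma)$&not polynomial (UGC)&\cite{SKS}\\
&$1/\mu_1+f/\mu_2>1$, $\mu_3\le 2^n$&not polynomial (SSEH)&Sec.~\ref{sec:hardness}\\\hline
$\CSO$&$(2,2f,2)$&$\tO((n+m)^{2.38})$&\cite{SKS}\\
&$(2,2f,2)$&$\tO(n\min\{n,fkz\}+\|\HH\|)$&Sec.~\ref{sec:comb}\\
&$(1,f,2)$ in expectation&$\tO((n+m)^{2.38})$&Sec.~\ref{sec:lp}\\\hline
$\CSO$, $f=1$&$(2,2,72)$&$\tO(nk+k^2m+\beta^2)$ and an LP&\cite{SKS}\\
&$(2,2,6)$&$\tO(nk+\beta\min\{\beta,kz\})$&Sec.~\ref{sec:disjoint}\\\hline
$\GCSO$&$(2+\eps,2f,2+\eps)$&$\tO((k+z)(n+m))$&\cite{SKS}\\
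&$(2,2f,2+\eps)$&$\tO(n+m)$&Sec.~\ref{sec:geo}\\\hline
$\RCTOone$&$(2+\eps,2,O(1))$&$\tO(k^2N^2)$&\cite{SKS}\\
&$(2,2,2+\eps)$&$\tO(kzN)$&Sec.~\ref{sec:rel}\\\hline
$\RCTO$&$(1,g,O(1))$&$\tO(2^{gk+z}(z+k^d)N)$&\cite{SKS}\\
&$(2,2g,2+\eps)$&$\tO(kzN)$&Sec.~\ref{sec:rel}\\\hline
\end{tabular}
\caption{Earlier and new bounds, with $\beta=\min\{n,km\}$. Our combinatorial algorithms work for every admissible pair, and the table shows $K=2k$, $Z=2fz$. The two rows for $\RCTO$ are incomparable, since the earlier one uses fewer centers and outliers.}
\label{tab:results}
\end{table}

\begin{itemize}
\item \textbf{A matching lower bound.} If $1/\mu_1+f/\mu_2>1$, the problem is hard even on the real line and even when the cost may exceed the optimum by a factor $2^n$ (Section~\ref{sec:hardness}). In particular, with exactly $k$ centers no constant factor on the number of sets is possible, already for disjoint sets. This separates set outliers from point outliers.

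\item \textbf{An LP-free algorithm for the whole curve.} For every admissible $(K,Z)$ we find a $(K,Z)$-solution of cost at most $2\rho^*$ (Section~\ref{sec:comb}). Besides $(2,2f,2)$, this gives the guarantees
\[
\bigl(1+\eps,\ (1+\tfrac1\eps)f,\ 2\bigr),\qquad\bigl(1+\tfrac1\eps,\ (1+\eps)f,\ 2\bigr),\qquad\bigl(1,\ (k+1)f,\ 2\bigr).
\]
The running time is always $O((n^2+\|\HH\|)\log(n+m))$, which is the size of the distance matrix and the set family up to a logarithm.

\item \textbf{A stronger guarantee from the same LP.} In the running time of~\cite{SKS} we obtain a $(1,f,2)$-approximation in expectation, and a single solution with $|C|/k+|H|/(fz)\le2$ (Section~\ref{sec:lp}).

\item \textbf{Faster geometric and relational algorithms.} For rectangles, the running time no longer depends on $k$ or $z$ (Section~\ref{sec:geo}). For tuple outliers from all relations, it is polynomial in $k$ and $z$, and the join is never materialized (Section~\ref{sec:rel}).
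\end{itemize}

\section{Clustering with set outliers}

Suppose that $P$ consists of tiny blocks that are very far apart. A solution of small cost must handle each point either by placing a center in its block or by discarding one of its sets. This is a vertex cover problem with two separate budgets, one for blocks and one for sets. We first show that this special case already imposes the curve $1/\mu_1+f/\mu_2=1$. We then reach the curve in every metric.

\subsection{Hardness}\label{sec:hardness}

SSEH~\cite{RS} states that for every $\eta>0$ there is a $\delta>0$ for which the following task is NP-hard. Given a regular edge-weighted graph, distinguish the case where some set containing a $\delta$ fraction of the vertices has edge expansion at most $\eta$ from the case where all such sets have expansion at least $1-\eta$. NP-hardness refers to many-one reductions from SAT. SSEH implies the Unique Games Conjecture (UGC)~\cite{RS}.

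The \emph{density} of $S\subseteq A$ is $|S|/|A|$. A bipartite graph $(A,B,E)$ is \emph{$\eta$-dispersing} if every $S\subseteq A$ and $T\subseteq B$ of density at least $\eta$ are joined by an edge. We use two known results. The first is Manurangsi's gap for balanced biclique, stated for the bipartite complement.

\begin{lemma}[\cite{Man}]\label{lem:man}
Assume SSEH and fix $\delta>0$. Given a bipartite graph $(A_0,B_0,E_0)$ with $|A_0|=|B_0|\geq 2$, it is NP-hard to distinguish the following cases.

\emph{Yes:} there are $S_0\subseteq A_0$ and $T_0\subseteq B_0$ of density at least $\frac12-\delta$ with no edge between them.

\emph{No:} the graph is $\delta$-dispersing.
\end{lemma}

\begin{lemma}[\cite{KR}]\label{lem:kr}
Assume UGC and fix an integer $f\ge2$ and $\eta>0$. Given a hypergraph whose hyperedges have at most $f$ vertices, and an integer $s\geq1$, it is NP-hard to distinguish the following cases.

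\emph{Yes:} some vertex cover has size at most $s$.

\emph{No:} every vertex cover has size at least $(f-\eta)s$.
\end{lemma}

Lemma~\ref{lem:man} concerns covers that take half of each side. To get the whole curve we need to split the cover between the sides in any proportion. We do this with a tensor power.

\begin{lemma}\label{lem:bias}
Assume SSEH and fix $\alpha,\eta\in(0,1)$. Given a bipartite graph $(A,B,E)$ with $|A|=|B|\ge1/\eta$, it is NP-hard to distinguish the following cases.

\emph{Yes:} there is a vertex cover $A'\cup B'$ with $A'\subseteq A$ of density at most $\alpha+\eta$ and $B'\subseteq B$ of density at most $1-\alpha+\eta$.

\emph{No:} the graph is $\eta$-dispersing.
\end{lemma}

\begin{proof}
Choose an integer $t$ with $2^{-t}\le\eta/2$, and take a graph $(A_0,B_0,E_0)$ from Lemma~\ref{lem:man} with $\delta=\eta/(2t)$. Let $A=A_0^t$ and $B=B_0^t$, so that $|A|=|B|\ge2^t\ge1/\eta$. Join $a\in A$ to $b\in B$ if $a_ib_i\in E_0$ for all $i\in[t]$.

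In the Yes case, define
\[
\sigma(a)=\sum_{i:\,a_i\in S_0}2^{-i},\qquad\sigma'(b)=\sum_{i:\,b_i\in T_0}2^{-i}.
\]
If $ab\in E$, no index $i$ occurs in both sums, so $\sigma(a)+\sigma'(b)<1$. Hence $A'=\{a\mid\sigma(a)<\alpha\}$ and $B'=\{b\mid\sigma'(b)<1-\alpha\}$ together cover all edges.

For a uniform $a\in A$, the binary digits of $\sigma(a)$ are independent, and each equals $1$ with probability at least $\frac12-\delta$. Couple each digit with a fair bit so that the digit is the smaller of the two with probability at most $\delta$. The fair bits form a number $\xi$ that is uniform on $\{0,2^{-t},\dots,1-2^{-t}\}$, and $\Pr[\sigma(a)<\xi]\le t\delta$. So the density of $A'$ is at most
\[
\Pr[\xi<\alpha]+t\delta\le\alpha+2^{-t}+t\delta\le\alpha+\eta .
\]
The same argument bounds the density of $B'$.

In the No case, we show by induction on $j$ that the $j$-th power is $j\delta$-dispersing. This suffices because $t\delta\le\eta$, and the case $j=1$ is given. Let $j\ge2$, and let $S\subseteq A_0^j$ and $T\subseteq B_0^j$ have density at least $j\delta$. Call $u\in A_0$ \emph{heavy} if the fiber $\{a\in A_0^{j-1}\mid(u,a)\in S\}$ has density at least $(j-1)\delta$. The heavy vertices have density at least $\delta$, since otherwise $S$ would have density less than $\delta+(j-1)\delta$. Define heavy vertices of $B_0$ in the same way from $T$. Some edge of $E_0$ joins two heavy vertices, and by induction some edge joins their fibers. Together these give an edge between $S$ and $T$.
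\end{proof}

\paragraph{Construction.}
Fix $f\ge1$ and $\mu_1,\mu_2\ge1$ with $1/\mu_1+f/\mu_2>1$. Choose a rational $\alpha\in(0,1)$ with $1-f/\mu_2<\alpha<1/\mu_1$. Then $\mu_1\alpha<1$ and $\mu_2(1-\alpha)<f$, so a small enough rational $\eta>0$ satisfies
\begin{equation}\label{eq:eta}
\mu_1(\alpha+\eta)\le1-\eta,\qquad\mu_2(1-\alpha+\eta)\le(1-\eta)(f-\eta).
\end{equation}
Apply the reductions of Lemmas~\ref{lem:bias} and~\ref{lem:kr} to the same formula $\varphi$. This gives a graph $(A,B,E)$, a hypergraph $(V,F)$ and an integer $s$. Both instances are in the Yes case if $\varphi$ is satisfiable, and both are in the No case otherwise. For $f=1$ we instead take one vertex, one hyperedge containing it, and $s=1$. This instance meets the conditions of both cases.

Create a point $(a,b,e)$ for every edge $ab\in E$ and every hyperedge $e\in F$. Let $n$ be the number of points and let $\Lambda=2^n+2$. Number $A$ as $1,\dots,|A|$. The points with first entry $a$ form \emph{block} $a$, and we place them at distinct positions in $[a\Lambda,a\Lambda+1]$. Each block has diameter at most $1$, and different blocks are more than $2^n$ apart. Coordinates have polynomially many bits.

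For $b\in B$ and $v\in V$, create the set
\[
h_{b,v}=\{(a,b,e)\in P\mid v\in e\},
\]
omitting it if it is empty. The frequency is at most $f$. Finally, set
\[
k=\lfloor(\alpha+\eta)|A|\rfloor,\qquad z=s\cdot\lfloor(1-\alpha+\eta)|B|\rfloor .
\]
Both numbers are positive because $|A|=|B|\ge1/\eta$.

\begin{lemma}\label{lem:gap}
If $\varphi$ is satisfiable, then $\rho^*\le1$. Otherwise, every $(\mu_1k,\mu_2z)$-solution has cost greater than $2^n$.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is satisfiable. Take the cover $A'\cup B'$ of the graph and a cover $V'$ of the hypergraph with $|V'|\le s$. Discard $h_{b,v}$ for all $b\in B'$ and $v\in V'$, which uses at most $z$ sets. This removes every point $(a,b,e)$ with $b\in B'$, so every alive point has $a\in A'$. Choose one alive point in each block that still has one. This gives at most $k$ centers and cost at most $1$.

Now suppose $\varphi$ is unsatisfiable, and let $(C,H)$ be a valid solution with $|C|\le\mu_1k$ and cost at most $2^n$. Let $S\subseteq A$ consist of those $a$ whose block has no center. By~\eqref{eq:eta}, $S$ has density at least $\eta$. The graph is $\eta$-dispersing, so more than $(1-\eta)|B|$ vertices $b\in B$ have a neighbor in $S$.

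Fix such a $b$ and a neighbor $a\in S$. No point of block $a$ is alive, so each point $(a,b,e)$ with $e\in F$ lies in a discarded set. Thus $\{v\mid h_{b,v}\in H\}$ is a vertex cover of $(V,F)$, and $H$ contains at least $(f-\eta)s$ sets with first index $b$. Summing over $b$ and using~\eqref{eq:eta},
\[
|H|>(1-\eta)(f-\eta)s|B|\ge\mu_2(1-\alpha+\eta)s|B|\ge\mu_2z .\qedhere
\]
\end{proof}

A $(\mu_1,\mu_2,2^n)$-approximation would therefore decide whether $\varphi$ is satisfiable.

\begin{theorem}\label{thm:hard}
Assume SSEH and $\mathsf{P}\ne\mathsf{NP}$. For every integer $f\ge1$ and all constants $\mu_1,\mu_2\ge1$ with $1/\mu_1+f/\mu_2>1$, there is no polynomial-time $(\mu_1,\mu_2,2^n)$-approximation for $\CSO$ with frequency at most $f$, even for points on a line.
\end{theorem}

For $f=1$ the points are the edges $ab\in E$. Numbering $B$ as $1,\dots,|B|$, we may place $ab$ at $(a\Lambda,b/|B|)\in\R^2$ without changing the proof. The sets are then cut out by disjoint horizontal segments. They also correspond to the tuples of $R_1$ in the join $R_1(Y)\Join R_2(X,Y)$, where $R_2$ lists the points and $R_1$ lists their second coordinates. Hence, under the same assumptions, $1/\mu_1+1/\mu_2\le1$ is also necessary for disjoint $\GCSO$ and for $\RCTOone$.

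The bound on the third coordinate follows from the classical argument of~\cite{HN}.

\begin{lemma}\label{lem:radius}
Unless $\mathsf{P}=\mathsf{NP}$, there is no polynomial-time $(\mu_1,\mu_2,\mu_3)$-approximation for $\CSO$ with constant $\mu_1,\mu_2$ and $\mu_3<2$, even for $f=1$.
\end{lemma}

\begin{proof}
Given a graph, put adjacent vertices at distance $1$ and all other pairs at distance $2$. Let $\HH$ consist of the singletons, and let $z=1$. If the graph has a dominating set of size $k$, then $\rho^*\le1$, so the returned solution has cost at most $1$. Its centers and discarded vertices form a dominating set of size at most $(\mu_1+\mu_2)k$. Trying every $k$ approximates minimum dominating set within a constant factor, which is NP-hard~\cite{DS}.
\end{proof}

\subsection{Combinatorial Approximation Algorithm for General $\CSO$}\label{sec:comb}

\paragraph{High-level ideas.}
If farthest-first traversal fails to cover the alive points with $K$ centers, it produces $K+1$ points that are far from each other. At most $k$ of them survive in the optimal solution. We charge every set for each of these points that it contains, and we discard a set once its charge is large. A fixed share of all charge lands on the $z$ optimal outlier sets, which can absorb only a limited amount. When a set is discarded, we evict its points from the traversal and continue. Eviction keeps the centers valid at no loss in the radius.

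\paragraph{The charging process.}
Fix an admissible pair $(K,Z)$ and let
\[
U=(K+1)^2(Z+1).
\]
Every set has an integer \emph{load}, initially $0$, and $H$ denotes the family of sets with load at least $U$. A \emph{round} takes a set $W$ of exactly $K+1$ alive points, called \emph{witnesses}, and adds $|h\cap W|$ to the load of every set $h$. A \emph{phase} repeats rounds with the same $W$ until $H$ grows. Every witness lies in some undiscarded set, so a phase ends within $U$ rounds.

\begin{lemma}\label{lem:charge}
If in every round the witnesses have pairwise distances greater than $2\rho^*$, then $|H|\le Z$ at all times.
\end{lemma}

\begin{proof}
Let $(C^*,H^*)$ be an optimal solution, and suppose that $M$ rounds have taken place. Two points of $P_{H^*}$ with the same nearest center in $C^*$ are within distance $2\rho^*$. So in each round at most $k$ witnesses lie in $P_{H^*}$, and the total load of $H^*$ grows by at least $K+1-k$.

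A load grows only while its set contains an alive point, and hence only while it is at most $U-1$. No load can therefore exceed $U+K$, and
\[
(K+1-k)M\le z(U+K).
\]
Each round adds at most $f(K+1)$ to the sum of all loads, so $U|H|\le f(K+1)M$. Put $a=k/(K+1)$ and $b=fz/(Z+1)$. The two inequalities give
\[
|H|\le\frac{fz(K+1)}{K+1-k}\Bigl(1+\frac KU\Bigr)=(Z+1)\,\frac{b\,(1+K/U)}{1-a}.
\]
By~\eqref{eq:adm}, $1-a-b$ is a positive integer multiple of $1/((K+1)(Z+1))$. Since $b<1$,
\[
\frac{bK}{U}<\frac1{(K+1)(Z+1)}\le1-a-b .
\]
Thus $b(1+K/U)<1-a$, and $|H|<Z+1$.
\end{proof}

\paragraph{Algorithm.}
If $K\ge n$ we make every point a center, and if $Z\ge m$ we discard every set. Otherwise we run Algorithm~\ref{alg:evict}, which does not need to guess the radius.

\begin{algorithm}[ht]
\caption{Farthest-first traversal with evictions}\label{alg:evict}
$W\gets\emptyset$, $H\gets\emptyset$, and all loads are $0$\;
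\While{$|H|\le Z$}{
 \eIf{$|W|\le K$}{
  record the solution $(W,H)$ and its cost $\rho(W,P_H)$\;
  \lIf{the cost is $0$}{\Return $(W,H)$}
  add to $W$ a point of $P_H$ farthest from $W$ (any point of $P_H$ if $W=\emptyset$)\;
 }{
  run one phase with witnesses $W$, updating $H$\;
  $W\gets W\cap P_H$\;
 }
}
\Return the recorded solution of least cost\;
\end{algorithm}

\paragraph{Correctness.}
\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:evict} returns a $(K,Z)$-solution of cost at most $2\rho^*$.
\end{lemma}

\begin{proof}
Every phase enlarges $H$ and evicts at least one witness, and at most $K+1$ insertions occur without a phase in between. So the algorithm terminates. We have $W\subseteq P_H$ at the start of every iteration, so each recorded pair is a $(K,Z)$-solution. If the algorithm stops at cost $0$, we are done.

Otherwise it stops with $|H|>Z$. Let $R$ be the least recorded cost. Consider two points that belong to $W$ at the same time. An evicted point never returns, so the earlier point was in $W$ when the later one was inserted. At that moment, the distance of the later point from $W$ was equal to the cost just recorded, which is at least $R$. Hence the witnesses of every round have pairwise distances at least $R$. If $R>2\rho^*$, Lemma~\ref{lem:charge} would give $|H|\le Z$, a contradiction.
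\end{proof}

\paragraph{Running time.}
There are at most $Z+1$ phases, and each point is inserted at most once. So there are $O(\min\{n,KZ\})$ insertions and evictions. Each alive point keeps its distances to $W$ in a balanced search tree. An insertion or eviction then takes $O(n\log n)$ time, and a farthest point is found within the same bound. To record a solution we copy $W$ and store the length of the list $H$.

We do not perform rounds one at a time. While $W$ is fixed, the load of $h$ is a linear function of the round counter, with slope $|h\cap W|$. We store this function for each undiscarded set. A heap orders these sets by the first round in which their load would reach $U$. A phase advances the counter to the smallest key and discards all sets with that key.

Inserting or evicting a point changes the slopes only of the sets that contain it. Hence there are $O(\|\HH\|)$ heap operations in total. Marking the points of discarded sets takes $O(\|\HH\|)$ time. All counters and loads have $O(\log(n+m))$ bits.

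\begin{theorem}\label{thm:comb}
For every instance of $\CSO(P,\HH,k,z)$ and every admissible pair $(K,Z)$, a $(K,Z)$-solution of cost at most $2\rho^*$ can be computed deterministically in time
\[
O\bigl((n\min\{n,KZ\}+\|\HH\|)\log(n+m)\bigr).
\]
In particular, this is a $(\mu_1,\mu_2,2)$-approximation whenever $1/\mu_1+f/\mu_2\le1$.
\end{theorem}

The pair $(k,(k+1)fz)$ is admissible, which gives the $(1,(k+1)f,2)$-approximation stated in the introduction.

\subsection{$\mathsf{LP}$-based Approximation in Expectation}\label{sec:lp}

Theorem~\ref{thm:hard} shows that the two factors in $(2,2f,2)$ cannot both be lowered in the worst case. We now show that a solution never needs to incur both of them, and that neither is needed on average.

\paragraph{Algorithm.}
For a radius $r$, consider the relaxation from~\cite{SKS}:
\[
\sum_{p\in P}x_p\le k,\qquad\sum_{h\in\HH}y_h\le z,\qquad\sum_{q\in B(p,r)}x_q+\sum_{h\ni p}y_h\ge1\quad\forall p\in P,\qquad x,y\ge0 .
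\]
It is feasible for all $r\ge\rho^*$, as the indicator vectors of an optimal solution show. A binary search over the pairwise distances and $0$ finds a feasible $(x,y)$ for some $r\le\rho^*$. Define
\[
u(p)=\min\Bigl\{1,\ f\max_{h\ni p}y_h\Bigr\}.
\]
Scan the points in nondecreasing order of $u$. Add a point to a set $D$, initially empty, if it is more than $2r$ from every point already in $D$. For $\theta\in[0,1)$, let
\[
H_\theta=\{h\in\HH\mid fy_h>\theta\},\qquad C_\theta=\{c\in D\mid u(c)\le\theta\}.
\]
The output is the distribution of $(C_\theta,H_\theta)$ for a uniformly random $\theta$.

\paragraph{Correctness.}
\begin{lemma}\label{lem:lp}
i) Every $(C_\theta,H_\theta)$ is a valid solution of cost at most $2r$. ii) $\E|H_\theta|\le fz$. iii) $\E|C_\theta|\le k$.
\end{lemma}

\begin{proof}
For i), a point $p$ is alive under $H_\theta$ exactly when $u(p)\le\theta$. In particular, all points of $C_\theta$ are alive. By the order of the scan, every point $p$ is within $2r$ of some $c\in D$ with $u(c)\le u(p)$. If $p$ is alive, then $c\in C_\theta$.

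For ii), the set $h$ is discarded with probability at most $fy_h$.

For iii), the constraint for $c$ and the nonnegativity of $x$ give $\sum_{q\in B(c,r)}x_q\ge1-u(c)$. The balls $B(c,r)$ with $c\in D$ are pairwise disjoint. Therefore
\[
\E|C_\theta|=\sum_{c\in D}(1-u(c))\le\sum_{q\in P}x_q\le k.\qedhere
\]
\end{proof}

\paragraph{Running time.}
As in~\cite{SKS}, solving the linear programs with~\cite{JSWZ} takes $O((n+m)^{2.38}\log n)$ time. The family $H_\theta$ takes at most $m+1$ values, and it determines $C_\theta$. So the whole distribution can be listed in $O((n+m)^2)$ further time.

\begin{theorem}\label{thm:lp}
In $O((n+m)^{2.38}\log n)$ time one can compute a distribution over at most $m+1$ valid solutions of $\CSO(P,\HH,k,z)$, each of cost at most $2\rho^*$, such that $\E|C|\le k$ and $\E|H|\le fz$. Consequently, for every $\lambda\in[0,1]$, one of the listed solutions satisfies
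\[
\lambda\,\frac{|C|}{k}+(1-\lambda)\,\frac{|H|}{fz}\le1 .
\]
\end{theorem}

The choice $\lambda=\frac12$ gives $|C|/k+|H|/(fz)\le2$. This solution is a $(2,2f,2)$-approximation, and in addition it has $|C|\le k$ or $|H|\le fz$.

\begin{corollary}
Assume SSEH and $\mathsf{P}\ne\mathsf{NP}$, and fix $f$. Suppose that a polynomial-time algorithm lists a distribution over valid solutions of cost at most $c\rho^*$ with $\E|C|\le ak$ and $\E|H|\le bz$, for constants $a,b,c$. Then $a\ge1$, $b\ge f$ and $c\ge2$.
\end{corollary}

\begin{proof}
By Markov's inequality, the list contains a $(\mu_1k,\mu_2z)$-solution whenever $a/\mu_1+b/\mu_2<1$. If $a<1$, take $\mu_1=1$ and $\mu_2$ large. If $b<f$, take $\mu_2=f$ and $\mu_1$ large. Both choices contradict Theorem~\ref{thm:hard}. If $c<2$, taking both factors large contradicts Lemma~\ref{lem:radius}.
\end{proof}

\subsection{Approximation Algorithm for Disjoint $\CSO$}\label{sec:disjoint}

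For disjoint sets, Theorem~\ref{thm:comb} is already a $(2,2,2)$-approximation in $\tO(n\min\{n,kz\})$ time. When there are few sets, it pays to shrink each set first, as is done in~\cite{SKS}.

\paragraph{Algorithm.}
In each set $h$, run farthest-first traversal for $\min\{|h|,K+1\}$ steps, and let $G_h$ be the chosen points. Run Algorithm~\ref{alg:evict} on $P'=\bigcup_hG_h$ with the sets $G_h$. Return its centers, and discard $h$ whenever it discards $G_h$.

\paragraph{Correctness.}
Let $R$ be the cost of this solution on $P'$. The execution is also a charging process for $(P,\HH)$. So the proof of Lemma~\ref{lem:correct} gives $R\le2\rho^*$, where $\rho^*$ is the optimum of the original instance.

Let $h$ be an undiscarded set with $G_h\ne h$. Then $G_h$ consists of $K+1$ points with pairwise distances at least $\rho(G_h,h)$, and all of them are alive by disjointness. Two of them share a nearest center, so $\rho(G_h,h)\le2R$. Every point of $h$ is thus within $3R$ of a center.

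\paragraph{Running time.}
The traversals take $O(nK)$ time, and $m\le|P'|\le\min\{n,(K+1)m\}$.

\begin{theorem}
For $f=1$ and every admissible $(K,Z)$, a $(K,Z)$-solution of cost at most $6\rho^*$ can be computed in $O(nK+\beta\min\{\beta,KZ\}\log\beta)$ time, where $\beta=\min\{n,(K+1)m\}$.
\end{theorem}

\section{Geometric clustering with rectangular outliers}\label{sec:geo}

In $\R^d$ we find witnesses with a grid instead of exact farthest points. We first reduce the problem to a test for a fixed radius, which we reuse in Section~\ref{sec:rel}.

\subsection{Reduction to a Fixed Radius}\label{sec:fixed}

For $r>0$, partition $\R^d$ into half-open grid cells of diameter $\eps r$. A ball of radius $(2+\eps)r$ meets $O(1)$ cells, because $d$ and $\eps$ are constants. For $r=0$, each point of $\R^d$ is its own cell.

The \emph{test for $r$} runs the charging process from zero loads. While $|H|\le Z$, it computes a set $W\subseteq P_H$ with pairwise distances greater than $2r$ that satisfies one of the following.
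\begin{enumerate}
\item[(a)] $|W|=K+1$. The test runs a phase with witnesses $W$ and continues.
\item[(b)] $|W|\le K$ and $\rho(W,P_H)\le(2+\eps)r$. The test \emph{succeeds} and returns $(W,H)$.
\end{enumerate}
The test \emph{fails} if $|H|$ exceeds $Z$. By Lemma~\ref{lem:charge}, it succeeds for every $r\ge\rho^*$.

\begin{lemma}\label{lem:search}
Let $P\subseteq X^d$ for a given finite set $X\subset\R$. With $O(\log|X|)$ tests and $O(|X|\log|X|)$ additional time, one can find a $(K,Z)$-solution of cost at most $(2+4\eps)\rho^*$.
\end{lemma}

\begin{proof}
A well-separated pair decomposition~\cite{CK} of $X$, computed in $O(|X|\log|X|)$ time, gives $O(|X|)$ numbers such that every positive difference of two elements of $X$ is within a factor $2$ of one of them. The Euclidean distance between two points is between $1$ and $\sqrt d$ times their largest coordinate difference. So every positive distance in $P$ lies in $[\lambda/2,2\sqrt d\,\lambda]$ for one of these numbers $\lambda$.

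Let $\Gamma$ be the sorted list that contains $0$ and all values $(1+\eps)^i\lambda/2$ with $0\le i\le\lceil\log_{1+\eps}(4\sqrt d)\rceil$. It has $O(|X|)$ entries. Since $\rho^*$ is $0$ or a distance in $P$, some entry lies in $[\rho^*,(1+\eps)\rho^*]$. In particular, the test succeeds for the last entry.

Binary search finds an entry $r$ for which the test succeeds, such that either $r=0$ or the test fails for the preceding entry. A failing entry is smaller than $\rho^*$, so $r\le(1+\eps)\rho^*$. The cost is at most $(2+\eps)(1+\eps)\rho^*\le(2+4\eps)\rho^*$.
\end{proof}

\subsection{Approximation Algorithm for $\GCSO$}

We implement one test in $\tO(n+m)$ time, without listing the points of each rectangle. As before, we may assume $K<n$ and $Z<m$.

\paragraph{Finding witnesses.}
We keep $W$ from one phase to the next and evict only points that are no longer alive. Each occupied cell stores its alive points and the number of points of $W$ within distance $2r$ of the cell. A cell is \emph{free} if it has an alive point and this number is zero. We maintain a list of the free cells.

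While $|W|\le K$ and a free cell exists, we add an alive point of that cell to $W$. This point is more than $2r$ from the rest of $W$. If no cell is free, every alive point is within $(2+\eps)r$ of $W$. So we always reach case (a) or case (b). Each point is inserted and evicted at most once, and each such event changes $O(1)$ counters. With the cells stored in a search tree, the total time is $O(n\log n)$.

\paragraph{Maintaining loads.}
A range tree on $P$~\cite{BCKO} defines \emph{canonical subsets} with the following properties, for some $\kappa=O(\log^dn)$. The points of any rectangle form a disjoint union of at most $\kappa$ canonical subsets, and each point lies in at most $\kappa$ canonical subsets. Both lists can be reported in $O(\kappa)$ time.

Give each canonical subset $v$ a load $\ell(v)$ that grows by $|v\cap W|$ per round, stored as a linear function of the round counter. The load of a rectangle is the sum of the loads of its canonical subsets. To detect when this sum reaches $U$, we use the slack-splitting idea from distributed tracking~\cite{CMY}, which was applied to rectangles in~\cite{QGT}.

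A rectangle whose load is $U-\sigma$, with $\sigma>0$, places an \emph{alarm} at the value $\ell(v)+\sigma/\kappa$ on each of its canonical subsets $v$. As long as none of its alarms is reached, its load stays below $U$. After a round in which one is reached, we remove its alarms and recompute $\sigma$. We discard the rectangle if $\sigma\le0$, and place new alarms otherwise. Each rectangle is therefore discarded in exactly the round prescribed by the charging process.

Every canonical subset keeps its alarms in a heap. A global heap stores, for each canonical subset, the first round in which its lowest alarm would be reached at the current slope. A phase jumps from one such round to the next and handles all alarms reached in that round, until a rectangle is discarded. To find the points that stop being alive, we scan those canonical subsets of the discarded rectangle that have not been scanned before.

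\paragraph{Running time.}
Each time a rectangle replaces its alarms, the positive integer $\sigma$ has been multiplied by at most $1-1/\kappa$. This happens $O(\kappa\log U)$ times per rectangle and costs $O(\kappa)$ heap operations each time. Insertions and evictions change $O(n\kappa)$ slopes in total, and the scans take $O(n\kappa)$ time. One test thus takes $O((n\kappa+m\kappa^2\log U)\log(n+m))=\tO(n+m)$ time.

The frequency $f$ can be computed within the same bound. We count the rectangles that use each canonical subset, and for each point we add up the counts of the subsets that contain it. Applying Lemma~\ref{lem:search} to the set of all coordinates, and rescaling $\eps$, gives the following.

\begin{theorem}\label{thm:geo}
For every instance of $\GCSO$ and every admissible $(K,Z)$, a $(K,Z)$-solution of cost at most $(2+\eps)\rho^*$ can be computed deterministically in $\tO(n+m)$ time. In particular, there is a $(2,2f,2+\eps)$-approximation with this running time.
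\end{theorem}

\section{Relational $k$-center with outliers}\label{sec:rel}

Let $P=\Q(\I)$. For a tuple $t$ of a relation $R_j$, let $h_t$ be the set of join results whose projection onto the attributes of $R_j$ is $t$. Deleting $t$ removes exactly $h_t$. So $\RCTO$ is an instance of $\CSO$ with sets indexed by tuples, as observed in~\cite{SKS}.

In that paper the frequency of this instance is bounded only by $O(N)$. However, a join result projects to exactly one tuple of each relation. The frequency is therefore $f=g$ for $\RCTO$, and $f=1$ for $\RCTOone$, where only the tuples of $R_1$ define sets. It remains to run the test of Section~\ref{sec:fixed} without computing $P$. We may assume $K\le N^g$ and $Z<N$.

We use the following fact due to Yannakakis~\cite{Yan}. For an acyclic join, a constant number of semijoins removes exactly those tuples that take part in no join result, after which one result can be extracted in linear time. We sort all values once and replace them by their ranks, so that a semijoin takes $O(N)$ time by radix sort.

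\begin{lemma}\label{lem:cells}
For any $T\subseteq\I$, the grid cells that meet $\Q(\I\setminus T)$ can be enumerated, each with one join result inside it, so that the first $M$ cells take $O((M+1)N)$ time.
\end{lemma}

\begin{proof}
We use the standard attribute-by-attribute search (cf.~\cite{BDG}). A node at depth $i$ of a depth-first search fixes a grid interval for each of the first $i$ attributes. At this node we remove from $\I\setminus T$ the tuples that violate these intervals, and then apply the semijoins. The remaining values of attribute $i+1$ are exactly those that occur in a join result respecting the intervals. The children of the node are the grid intervals that contain such a value.

The nodes at depth $d$ are exactly the cells that meet $\Q(\I\setminus T)$, and at each of them we extract one result. Every node takes $O(N)$ time, and every node other than the root has a descendant at depth $d$. Hence the first $M$ cells are found after visiting at most $dM+1$ nodes.
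\end{proof}

\paragraph{Algorithm.}
Let $T$ be the tuples discarded so far. Before each phase, we set $W=\emptyset$ and enumerate cells by Lemma~\ref{lem:cells}. The join result reported for a cell is added to $W$ if it is more than $2r$ from all points of $W$. We stop when $|W|=K+1$ or when the cells run out. In the first case we run a phase, keeping one load per deletable tuple. In the second case the test succeeds.

\paragraph{Correctness.}
The points of $W$ belong to $\Q(\I\setminus T)$ and have pairwise distances greater than $2r$. Every enumerated cell lies within distance $(2+\eps)r$ of a point of $W$. So if the cells run out with $|W|\le K$, we are in case (b) of the test. Otherwise we are in case (a).

\paragraph{Running time.}
Only $O(1)$ cells lie within distance $(2+\eps)r$ of a given point, so each enumeration stops after $O(K)$ cells. We store $W$ in a search tree keyed by cell, so a distance check inspects $O(1)$ nearby cells in $O(\log N)$ time. Computing $W$ thus takes $O(KN)$ time.

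The slopes $|h_t\cap W|$ are obtained by projecting the witnesses onto the relations, in $O(K\log N)$ time. The length of the phase and the new loads are then computed in $O(N)$ time. A test has at most $Z+1$ phases, so it takes $O(KZN)$ time. Finally, we apply Lemma~\ref{lem:search} to the $O(N)$ values in the database and rescale $\eps$.

\begin{theorem}\label{thm:rel}
Let $\Q$ be an acyclic join, and let $f=g$ for $\RCTO$ and $f=1$ for $\RCTOone$. For every admissible $(K,Z)$, a deterministic algorithm finds at most $Z$ tuples to delete and at most $K$ centers among the remaining join results, with cost at most $(2+\eps)\rho^*$, in $O(KZN\log N)$ time. In particular, $\RCTO$ has a $(2,2g,2+\eps)$-approximation and $\RCTOone$ has a $(2,2,2+\eps)$-approximation, both in $O(kzN\log N)$ time.
\end{theorem}

\section{Conclusion}

For every fixed frequency, we determined under SSEH which constant tri-criteria guarantees are possible for $k$-center with set outliers, and we attained all of them with one combinatorial algorithm. The same charging process gave faster algorithms for rectangles and for acyclic joins.

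Three questions remain. First, can SSEH be replaced by $\mathsf{P}\ne\mathsf{NP}$ in Theorem~\ref{thm:hard}? Second, can the term $n\min\{n,KZ\}$ in Theorem~\ref{thm:comb} be reduced to $\tO(nK)$? Third, for rectangles and joins we proved that the trade-off between the budgets is optimal only when $f=1$. Their additional structure may allow a better dependence on $f$.

\end{document}
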